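# Which handle lengths preserve context-freeness in flat and circular splicing?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berstel, Boasson and Fagnot proved that a flat or circular splicing system with a context-free initial set generates a context-free language if all four handles of every rule have length at most one. We extend their theorem to non-alphabetic rules in both models. For flat splicing, the two handles that test the inserted word may be arbitrarily long. In both models, alphabetic rules may be combined with rules that have one handle of length two and three empty handles. We then give matching counterexamples with finite initial sets. This determines, for every quadruple of bounds on the handle lengths, whether context-freeness is preserved.

## 1. Introduction

A *splicing system* $(A,I,R)$ consists of a finite alphabet $A$, an initial set $I$, and a finite set $R$ of rules $\langle\alpha\mid\gamma-\delta\mid\beta\rangle$. The words $\alpha,\beta,\gamma,\delta\in A^*$ are the *handles* of the rule.

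- In a *flat* system, the rule takes $x\alpha\beta y$ and $v\in\gamma A^*\delta$ and produces $x\alpha v\beta y$.
- In a (Păun) *circular* system, words are taken up to conjugacy. The rule takes the classes of $u\in\beta A^*\alpha$ and $v\in\gamma A^*\delta$ and produces the class of $uv$.

The generated language is the closure of $I$ under the rules. We identify a set of circular words with the set of all their representatives. A system has *type* $(i,j,k,l)$ if every rule satisfies
$$|\alpha|\le i,\qquad |\beta|\le j,\qquad |\gamma|\le k,\qquad |\delta|\le l .$$
Rules of type $(1,1,1,1)$ are called *alphabetic*.

### Previous results

The main theorem of Berstel, Boasson and Fagnot [1] says that alphabetic systems, flat or circular, with a context-free initial set generate context-free languages. They also give a finite system of type $(9,12,1,0)$ whose language is not context-free, and they remark that long handles are harmless in systems that only concatenate.

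Their theorem is the general context-freeness result recorded in the survey [2], and it is the strongest I know of. Later work treats other questions, such as regularity for subclasses of alphabetic systems [3] and derivation languages [6].

There is a related theory of insertion systems, in which each rule inserts one fixed word. There, contexts of length one give context-free languages, while contexts of length two can give non-semilinear ones [7]. Splicing differs in two ways. Its rules insert words of the language being generated, and a rule with $\gamma=\delta=\varepsilon$ has no control over what it inserts.

### New results

Call a type *context-free* if every system of that type with a context-free initial set generates a context-free language.

**Theorem 1 (classification).**

1. The type $(i,j,k,l)$ is context-free for flat splicing if and only if
$$\max(i,j)\le1\quad\text{or}\quad i+j+k+l\le2 .$$
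2. It is context-free for circular splicing if and only if
$$\max(i,j,k,l)\le1\quad\text{or}\quad i+j+k+l\le2 .$$

In the positive cases a grammar can be constructed effectively. In every negative case there is a counterexample with a finite initial set.

Theorem 1 follows from the next three results. Theorem 2 strictly extends the flat theorem of [1]. Theorem 3 strictly extends both the flat and the circular theorem.

**Theorem 2.** Let a flat system have a context-free initial set, and let $|\alpha|,|\beta|\le1$ in every rule, with $\gamma,\delta$ arbitrary. Then its language is effectively context-free.

**Theorem 3.** Let a flat or circular system have a context-free initial set, and let every rule be either alphabetic or of the form $\langle ab\mid\varepsilon-\varepsilon\mid\varepsilon\rangle$ with $a,b\in A$. Then its language is effectively context-free.

**Theorem 4.** For each of the types
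$$(2,0,1,0),\quad(2,0,0,1),\quad(2,1,0,0),\quad(3,0,0,0)$$
there is a system with a finite initial set such that neither its flat nor its circular language is context-free.

*Proof of Theorem 1.* Reversal turns type $(i,j,k,l)$ into $(j,i,l,k)$ in both models. In the circular model, exchanging the two operands turns it into $(l,k,j,i)$. These two symmetries together act transitively on the four coordinates.

The positive cases now follow from Theorems 2 and 3. In a negative case, the symmetries let us assume $i\ge2$ and $i+j+k+l\ge3$. Such a type is coordinatewise at least one of the types in Theorem 4. ∎

Theorem 1 concerns bounds common to all rules of a system. I make no claim about mixtures of different context-free types beyond Theorems 2 and 3.

## 2. Conventions

Splicing with the empty word produces nothing new, so we assume $\varepsilon\notin I$. The generated language is denoted by $L$.

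As in [1], we use grammars in which the right-hand sides of each variable form a context-free set, possibly infinite. Such a *generalized grammar* generates an effectively context-free language (Král [4]). Indeed, one attaches to each variable an ordinary grammar for its set of right-hand sides. The idea of using a variable for the material inserted between two adjacent letters is also taken from [1].

## 3. Long handles on the inserted word: proof of Theorem 2

Fix $k\ge1$ bounding all $|\gamma|$ and $|\delta|$. Let $a,b\in A\cup\{\varepsilon\}$, not both empty, where $\varepsilon$ stands for an end of the word. Call $v$ *$(a,b)$-admissible* if some rule has
$$\alpha\in\{\varepsilon,a\},\qquad\beta\in\{\varepsilon,b\},\qquad v\in\gamma A^*\delta .$$
This is exactly the condition for inserting $v$ at a place whose neighbours are $a$ and $b$. If $|p|=|s|=k$, then $pms$ is admissible if and only if $ps$ is.

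Let $B_{ab}$ be the set of words $g$ such that $agb$ is obtained from $ab$ by successive admissible insertions of words of $L$, all between the displayed $a$ and $b$. For a nonempty word $v=v_1\cdots v_n$ put
$$[v]=v_1B_{v_1v_2}v_2\cdots B_{v_{n-1}v_n}v_n,\qquad {}_a[v]_b=B_{av_1}[v]B_{v_nb}.$$
Insertions on different sides of a letter do not affect each other. Considering the initial word, respectively the first inserted word, gives
$$L=\bigcup_{v\in I}{}_\varepsilon[v]_\varepsilon,\qquad
B_{ab}=\{\varepsilon\}\cup\bigcup_{\substack{v\in L\\ (a,b)\text{-admissible}}}{}_a[v]_b. \tag{1}$$

For $p,s\in A^k$ let $Z_{p,s}=\{m: pms\in L\}$. The key identity is
$$\bigcup_{m\in Z_{p,s}}[pms]=[p]\,Z_{p,s}\,[s]. \tag{2}$$
The inclusion $\supseteq$ holds because every $B_{ab}$ contains $\varepsilon$. Conversely, a word of $[pms]$ has the form $p'm's'$, where $p'\in[p]$, $s'\in[s]$, and $pm's$ is obtained from $pms$ by admissible insertions. So $pms\in L$ implies $m'\in Z_{p,s}$.

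**First grammar.** Introduce new terminal symbols $z_{p,s}$, and read the $B_{ab}$ as variables. Take the productions

- $S\to{}_\varepsilon[v]_\varepsilon$ for $v\in I$;
- $B_{ab}\to\varepsilon$;
- $B_{ab}\to{}_a[v]_b$ for $(a,b)$-admissible $v\in L$ with $|v|<2k$;
- $B_{ab}\to B_{ap_1}[p]\,z_{p,s}\,[s]B_{s_kb}$ for $p,s\in A^k$ such that $ps$ is $(a,b)$-admissible.

The right-hand sides of $S$ are the image of $I$ under a finite transducer. The words of $L$ shorter than $2k$ can be computed, because splicing increases length. So the grammar generates an effectively context-free language $M$.

Let $\sigma$ be the substitution that fixes $A$ and sends $z_{p,s}$ to $Z_{p,s}$. By (2), applying $\sigma$ to the productions gives equations satisfied by the languages in (1). These equations have a unique solution, by induction on length, since every nonempty right-hand side contains a letter of $A$. Hence $\sigma(M)=L$.

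**Second grammar.** Suppose a word of $M$ contains a $z$-symbol. It then begins with $k$ letters of $A$ and ends with $k$ letters of $A$. It also contains at least $2k+1$ letters of $A$ in total, since the production for $S$ contributes at least one. Put
$$M_{p,s}=\{\mu: p\mu s\in M\}.$$
This language is effectively context-free. The observations above give $Z_{p,s}=\sigma(M_{p,s})$. They also show that every word of $M_{p,s}$ containing a $z$-symbol contains a letter of $A$.

Now regard the $z$-symbols as variables, and take the generalized grammar
$$S\to M,\qquad z_{p,s}\to M_{p,s}.$$
By induction on derivations, $z_{p,s}$ generates only words of $Z_{p,s}$. Conversely, let $m\in Z_{p,s}$, and choose $\mu\in M_{p,s}$ with $m\in\sigma(\mu)$. Every word substituted for a $z$-symbol of $\mu$ is shorter than $m$. By induction on $|m|$, the variable $z_{p,s}$ generates $m$. Thus $S$ generates $\sigma(M)=L$. ∎

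## 4. One handle of length two: proof of Theorem 3

Insertions on different sides of a letter now interact, since the letter before $b$ determines whether one may insert after $b$. We show that a finite monoid records everything that matters about this interaction.

Let $E$ be the set of words $ab$ such that $\langle ab\mid\varepsilon-\varepsilon\mid\varepsilon\rangle\in R$. Call a word *hot* if it lies in $A^*E$. The *profile* $\tau(v)$ of a nonempty word is $v$ itself if $|v|=1$, and its first letter followed by its last letter otherwise. For $|\gamma|,|\delta|\le1$, membership of $v$ in $\gamma A^*\delta$ depends only on $\tau(v)$.

### 4.1 A common description of the two models

Clauses marked ° apply only in the circular model.

**Lemma 5.** There are computable predicates $P,Q$ such that $L$ is closed under the following two operations, and every word of $L\setminus I$ results from one of them applied to words $u,v\in L$.

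*Insertion.* From $u=u_1u_2$, with $u_1,u_2$ nonempty, and $v$, form $u_1vu_2$, provided one of the following holds:

- (i) $P(a,b,\tau(v))$, where $a$ is the last letter of $u_1$ and $b$ is the first letter of $u_2$;
- (ii) $u_1$ is hot;
- (iii)° $v$ is hot;
- (iv)° $|u_1|=1$, and the last letter of $u$ followed by its first letter is in $E$.

*Concatenation.* From $u$ and $v$ form $uv$, provided $Q(\tau(u),\tau(v))$ holds, or $u$ is hot, or° $v$ is hot.

*Proof.* In the flat model this restates the definition, with $P$ and $Q$ describing the alphabetic rules.

In the circular model, call $x,y$ joinable if, for some rule, one of them is in $\beta A^*\alpha$ and the other is in $\gamma A^*\delta$. For alphabetic rules this depends only on the profiles. For the other rules it means that $x$ or $y$ is hot.

The conjugates of $xy$ are $xy$, $yx$, the words $x_2yx_1$ with $x=x_1x_2$, and the words $y_2xy_1$ with $y=y_1y_2$. Since $L$ is closed under conjugacy, splicing amounts to forming $uv$ when $u,v$ are joinable, and $u_1vu_2$ when $u_2u_1,v$ are joinable. Finally, $\tau(u_2u_1)=ba$, and $u_2u_1$ is hot exactly when (ii) or (iv) holds. ∎

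### 4.2 A finite monoid of schedules

Consider arbitrary words of length at least two. A *step* replaces $u_1u_2$ by $u_1vu_2$, where $v\in L$ and $u_1,u_2$ are nonempty. It is *free* if (i), (ii) or (iii)° holds. A *paid* step is any step with $|u_1|=1$. Steps preserve the first and last letters, and free steps preserve membership in $L$.

Define three relations:

- $u\Rightarrow_1z$ if $z$ is reached from $u$ by zero or more free steps;
- $u\Rightarrow_pz$ if $z$ is reached by zero or more free or paid steps;
- $u\Rightarrow_hz$ if $u\Rightarrow_1y\Rightarrow_1z$ for some hot word $y$.

For a word $\pi$ over $\{p,h\}$, define $\Rightarrow_\pi$ by composition from left to right. The relation $\Rightarrow_1$ is neutral for this composition.

Clearly $pp$ defines the same relation as $p$, and $hh$ the same as $h$. Also
$${\Rightarrow_h}\subseteq{\Rightarrow_1},\qquad {\Rightarrow_h}\subseteq{\Rightarrow_{hph}},$$
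the latter by staying at the hot word. The first inclusion gives ${\Rightarrow_{phph}}\subseteq{\Rightarrow_{ph}}$ and ${\Rightarrow_{hphp}}\subseteq{\Rightarrow_{hp}}$. The second gives the reverse inclusions. Hence $\Rightarrow_\pi$ depends only on the class of $\pi$ in the finite monoid
$$\Pi=\langle p,h\mid pp=p,\ hh=h,\ phph=ph,\ hphp=hp\rangle=\{1,p,h,ph,hp,php,hph\}.$$

Equivalently, $u\Rightarrow_\pi z$ if and only if there is a *run* from $u$ to $z$ whose labels have product $\pi$. A run is a sequence of events of four kinds: free steps (label $1$), paid steps (label $p$), idle events (label $p$), and successful tests that the current word is hot (label $h$).

Let $T$ be the submonoid of $\Pi^3$ generated by
$$(p,1,p),\qquad(h,p,1),\qquad(1,h,h).$$

**Lemma 6 (gluing).** Let $x,y$ be nonempty words and $c$ a letter. Then $xcy\Rightarrow_\pi z$ if and only if there are $(\lambda,\rho,\pi)\in T$ and a factorization $z=x'cy'$ such that
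$$xc\Rightarrow_\lambda x'c,\qquad cy\Rightarrow_\rho cy'.$$

*Proof.* Follow the displayed occurrence of $c$. It divides the current word into a left and a right part that overlap in $c$. The definitions give three facts.

1. A step in the left part is free (paid) there if and only if it is free (paid) in the whole word.
2. A step in the right part is never paid in the whole word. It is free in the whole word if and only if it is free in the right part, or it is paid in the right part while the left part is hot.
3. The whole word is hot if and only if the right part is hot.

These facts prove the "if" direction when $(\lambda,\rho,\pi)$ is the identity or a generator. For $(h,p,1)$, stop the left part at its hot word, run the right part, and then finish the left part. The general case follows by composition.

Conversely, take a run of the whole word and assign a triple to each event:

- $(p,1,p)$ to a paid step or an idle event;
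- $(1,h,h)$ to a test;
- $(1,1,1)$ to a free step that is also free in its own part;
- $(h,p,1)$ to any other free step.

The product of these triples is the required element of $T$. ∎

Define $\langle\pi_1\rangle=\{\pi_1\}$ and
$$\langle\pi_1,\dots,\pi_r\rangle=\{\pi:(\lambda,\pi_r,\pi)\in T\text{ for some }\lambda\in\langle\pi_1,\dots,\pi_{r-1}\rangle\}.$$
A finite automaton reading $\pi_1,\dots,\pi_r$ can compute this set.

Suppose a word is divided into $r$ segments of length at least two, with consecutive segments overlapping in one letter. By Lemma 6, its $\Rightarrow_\pi$-successors are exactly the words obtained by applying $\Rightarrow_{\pi_i}$ to the $i$-th segment, for some choice with $\pi\in\langle\pi_1,\dots,\pi_r\rangle$.

### 4.3 The grammar

For $a,b\in A$ and $\pi\in\Pi$ we use variables with the following intended values:
$$G^\pi_{ab}:\ \{g: ab\Rightarrow_\pi agb\},\qquad
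W^\pi_{ab}:\ \{g: u\Rightarrow_\pi agb\text{ for some }u\in L\cap aA^*b\}.$$

A *piece* is one of the following expressions. Each has a profile and a list of zero or one elements of $\Pi$.

| Piece | Profile | List |
|---|---|---|
| a letter $c\in I\cap A$ | $c$ | empty |
| an ordinary piece $cW^\mu_{cd}d$ | $cd$ | $\mu$ |
| a *hot piece* $cW^{h\mu}_{cd}d$ | $cd$ | $\mu$ |

Note that $L\cap A=I\cap A$. An ordinary piece denotes the $\Rightarrow_\mu$-successors of the words of $L$ with profile $cd$. Since free steps preserve $L$, a hot piece denotes the $\Rightarrow_\mu$-successors of the hot words of $L$ with profile $cd$.

The productions are as follows.

**(S)** $S\to c$ for $c\in I\cap A$, and $S\to aW^1_{ab}b$.

**(G1)** $G^1_{ab}\to\varepsilon$ and $G^{p\pi}_{ab}\to G^\pi_{ab}$. If $ab\in E$, also $G^{h\pi}_{ab}\to G^\pi_{ab}$.

**(G2)** Let $V$ be a piece with first letter $c$, last letter $d$ and list $\boldsymbol\mu$, and let $\pi\in\langle\lambda,\boldsymbol\mu,\rho\rangle$. Include
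$$G^{p\pi}_{ab}\to G^\lambda_{ac}\,V\,G^\rho_{db}.$$
Give $G^\pi_{ab}$ the same right-hand side if $P(a,b,\tau(V))$ holds, or° $V$ is a hot piece.

**(W1)** For $a_0\cdots a_r\in I$ with $r\ge1$, and $\pi\in\langle\pi_1,\dots,\pi_r\rangle$, include
$$W^\pi_{a_0a_r}\to G^{\pi_1}_{a_0a_1}a_1G^{\pi_2}_{a_1a_2}\cdots a_{r-1}G^{\pi_r}_{a_{r-1}a_r}.$$

**(W2)°** $W^\pi_{ab}\to W^{p\pi}_{ab}$ if $ba\in E$.

**(W3)** Let $U,V$ be pieces with lists $\boldsymbol\mu,\boldsymbol\nu$. Suppose that $Q(\tau(U),\tau(V))$ holds, or $U$ is a hot piece, or° $V$ is a hot piece. Let $d$ be the last letter of $U$ and $c$ the first letter of $V$, and write $U\,G^\lambda_{dc}\,V=a\omega b$. Include $W^\pi_{ab}\to\omega$ for every $\pi\in\langle\boldsymbol\mu,\lambda,\boldsymbol\nu\rangle$.

Only (W1) is an infinite family. For each variable, its right-hand sides are the image of $I$ under a nondeterministic finite transducer. So this is a generalized grammar, and it can be constructed effectively.

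**Soundness.** Every production respects the intended values. This is immediate for (S) and (G1). For (G2), (W1) and (W3) it follows from Lemmas 5 and 6. For (W2), a paid step on a word of $L\cap aA^*b$ is an instance of (iv)°, so it stays in $L$.

**Completeness.** We show that each variable generates each word $g$ of its intended value. We use induction on $|g|$, treating the $G$-variables first at each length.

Take a run from $ab$ to $agb$. The productions (G1) account for all events before its first step, and for the whole run if it has no step. Otherwise the first step produces $avb$ with $v\in L$. It is paid, or it is free by (i) or (iii)°. Divide $avb$ into segments at the first and last letters of $v$, and apply Lemma 6 to the rest of the run. This gives a production (G2) whose variables have to generate words shorter than $g$.

Now let $u\Rightarrow_\pi agb$ with $u\in L$. We use a further induction on $|u|$, for all $\pi$ at once. By Lemma 5 there are four cases.

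- If $u\in I$, use Lemma 6 and (W1). The $G$-variables have to generate words of length at most $|g|$.
- If $u$ arises from a shorter $u'\in L$ by an insertion (i), (ii) or (iii)°, then $u'\Rightarrow_\pi agb$, and the inner induction applies.
- If $u$ arises from $u'$ by (iv)°, then $ba\in E$ and $u'\Rightarrow_{p\pi}agb$. Use (W2) and the inner induction.
- If $u$ arises by concatenation, use Lemma 6 and (W3). The $W$-variables have to generate words shorter than $g$, and the $G$-variable a word of length at most $|g|$.

Thus all variables have their intended values, and $S$ generates $L$. ∎

## 5. The counterexamples: proof of Theorem 4

One construction handles all four types in both models. We encode a complete ternary tree as a bracket word with one colour for each level. We show that any derivation of such a word must compare colours across essentially every position, at a number of levels proportional to the depth. A counting argument then shows that no context-free grammar can do this.

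### 5.1 The systems

A *signature* is a pair consisting of a parity and a *colour* in $\{1,\dots,100\}$. A *label* consists of

- a *tag* and a *key*, both in $\{0,1,2,3\}$;
- a signature;
- an optional *request*, which is also a signature;
- two Boolean flags, *middle* and *leaf*.

For each label, the alphabet has an opening bracket $f$ and a closing bracket $\bar f$. It also has three markers $\triangleright,\diamond,\triangleleft$, each with tag and key $0$, and a dot $\bullet$, which has no tag. The initial set consists of
$$X_0=\triangleright\triangleright\triangleright\,\diamond\,\triangleleft$$
and the *small words*, namely $\bullet$ and all words $f\bar f$.

A letter $z$ *fits* $f$ if $f$ is an opening bracket and the tag of $z$ equals the key of $f$. A three-letter word $qzf$ is *good* if both of the following hold:

- $z$ fits $f$;
- if $f$ has a request and $z\ne\triangleright$, then $q$ is a closing bracket that does not fit $z$, and the signature of $q$ equals that request.

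The four rule sets are as follows. Here $q,z,b,f$ range over letters.

**$R_1$, of type $(2,0,1,0)$.** For each $qz$ that is not conjugate to a small word, include $\langle qz\mid\bullet-\varepsilon\mid\varepsilon\rangle$, and include $\langle qz\mid f-\varepsilon\mid\varepsilon\rangle$ whenever $qzf$ is good.

**$R_2$, of type $(2,0,0,1)$.** The same, with $\varepsilon-\bullet$ and $\varepsilon-\bar f$ in place of $\bullet-\varepsilon$ and $f-\varepsilon$.

**$R_3$, of type $(2,1,0,0)$.** Include $\langle qz\mid\varepsilon-\varepsilon\mid b\rangle$ whenever both of these hold:

- if $z$ is an opening bracket and $b$ a closing bracket, then $q$ fits $z$;
- if $z$ fits $b$, then $qzb$ is good.

**$R_4$, of type $(3,0,0,0)$.** Include $\langle qzf\mid\varepsilon-\varepsilon\mid\varepsilon\rangle$ whenever one of these holds:

- (a) $f$ is not an opening bracket;
- (b) $f$ is a non-leaf opening bracket and $z$ does not fit $f$;
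- (c) $qzf$ is good and, if $f$ is middle, $q$ fits $z$.

Fix one of the four systems. Put $d=0$ for $R_3$, and $d=1$ otherwise.

### 5.2 Test words

Choose $n\ge1$ and colours $c=(c_1,\dots,c_n)$. Let $s_j$ be the signature $(j\bmod2,\ c_j)$.

A *gap* is a place between two consecutive letters, located between the last $\triangleright$ and $\triangleleft$. For $1\le j\le n$, obtain $X_j$ by inserting a pair $f\bar f$ into every gap of $X_{j-1}$. The two brackets of such a pair are *mates*. Obtain $X_{n+1}=X(c)$ by inserting a dot into every gap of $X_n$.

From now on, "letter" means an occurrence of a letter. Letters that first appear in $X_j$ have *level* $j$. A pair of level $j$ inserted between $z$ and $b$ is labelled as follows.

- Its key is the tag of $z$.
- Its tag is the least value different from the tag of $z$, the tag of $b$ and the key of $b$.
- Its signature is $s_j$.
- Its request is $s_{j-d}$ if $\operatorname{level}(z)<j-d<n$. Otherwise it has no request.
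- It is middle if and only if $z,b$ are mates. It is a leaf if and only if $j=n$.

Let $a$ be a bracket or $\diamond$, of level $i$. Write $\ell(a)$ and $r(a)$ for its left and right neighbours in $X_i$. For $i<j\le n+1$, write $p_j(a)$ and $f_j(a)$ for the letters preceding and following it in $X_j$. These are dots if $j=n+1$. If $j\le n$, then $p_j(a)$ is a closing bracket and $f_j(a)$ is an opening bracket, both of level $j$, and
$$r(p_j(a))=a=\ell(f_j(a)).$$

The choice of tags gives, for every opening bracket $f$:

**(T)** $\ell(f)$ fits $f$, and no $p_j(f)$ fits $f$. Neither $\ell(f)$ nor any $p_j(f)$ has the same tag as $f$.

**Lemma 7.** The word $X(c)$ is generated in the flat model, and hence in the circular model.

*Proof.* Start from $X_0$ and work in rounds $j=1,\dots,n+1$. In round $j$, visit from right to left the gaps of $X_{j-1}$ that are not between mates. In each, insert the appropriate pair or dot of level $j$. Call these insertions *outer*. Whenever a pair has just been inserted, immediately insert the item of the next level between its brackets, and continue in this way down to a dot. Call these insertions *inner*.

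This builds $X(c)$. We must check that the rules allow it. Consider an insertion between $z$ and $b$, and let $q$ be the current predecessor of $z$. The right-to-left order gives:

**(O)** For an outer insertion in round $j$ with $z\ne\triangleright$ and $\operatorname{level}(z)<j-1$, we have $q=p_{j-1}(z)$.

Suppose $d=1$. Then middle brackets have no request. By (O) and (T), every opening bracket forms a good word with its two predecessors at the moment it is inserted.

*$R_1$ and $R_2$.* It remains to check that $qz$ is not conjugate to a small word. Adjacent brackets that are not mates have different tags. Mates are adjacent only just before the insertion between them, and then they are $z,b$ rather than $q,z$.

*$R_4$.* If $z$ is not an opening bracket, use (a). For an outer insertion after an opening bracket $z$, we have $\operatorname{level}(z)<j-1\le n$, so (b) applies by (O) and (T). For an inner insertion, $z$ has just been inserted and ends a good word. If $z$ is middle, its two predecessors are $\ell(\ell(z))$ and $\ell(z)$, and the first fits the second. So (c) applies.

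*$R_3$.* If $z$ is opening and $b$ is closing, the insertion is inner, and $q=\ell(z)$ fits $z$. If $z$ fits $b$, the insertion is outer and $z=\ell(b)$ by (T). Then $b$ has level $j-1>\operatorname{level}(z)$, and its request, if any, is $s_{j-1}$. So $qzb$ is good by (O) and (T). ∎

### 5.3 Every derivation compares the colours

The *main part* of $X(c)$ is the factor strictly between the last $\triangleright$ and $\diamond$. For $1\le j<n$, a *link of level $j$* is a pair of positions of one of two kinds:

- two mates of level $j$ in the main part;
- a pair $(p_j(z),f_{j+d}(z))$, where $z$ is $\diamond$ or a bracket of the main part, and $\operatorname{level}(z)<j$.

A link of the first kind is *consistent* if the two signatures agree. A link of the second kind is consistent if the signature at its left end equals the request at its right end. In $X(c)$, both compared values are $s_j$.

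**Lemma 8 (rigidity).** Let $w$ be obtained from $X(c)$ by arbitrarily changing the colours in the signatures and requests of individual brackets. If $w$ is generated in the flat or the circular model, then all links of $w$ are consistent.

*Proof.* We keep the notation of §5.2 for the positions of $w$. Property (T) still holds.

**Step 0: reversing the derivation.** No conjugate of a small word contains the word $\alpha\beta$ of a rule. So the only generated words without $\diamond$ are the small words, up to conjugacy in the circular case. Since $w$ contains exactly one $\diamond$, it arises from $X_0$ by inserting such words one at a time.

Nothing has been inserted inside the cyclic factor $\triangleleft\triangleright\triangleright\triangleright$. So, in both models, all insertions occur in gaps, and their handles can be read in the linear word.

Read the derivation backwards. It reduces $w$ to $X_0$ by deleting, in contexts allowed by the rules, factors of three kinds: dots, factors $f\bar f$ (*proper* deletions), and factors $\bar ff$ (*improper* deletions).

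For a bracket or $\diamond$, say $a$, let $\Lambda(a)$ be the set of positions of $w$ strictly between $\ell(a)$ and $a$. Let $\Gamma(a)$ be the set strictly between $a$ and $r(a)$. We call such a set *empty* once all its letters have been deleted.

The *height* at a place is the number of opening brackets minus the number of closing brackets to its left. Deletions preserve the heights just before and just after each surviving letter. Hence an opening bracket $f$ is never immediately followed by a closing bracket of $\Gamma(f)$. This gives:

**(H)** If $f$ is deleted properly, then $\Gamma(f)$ is already empty. The other deleted letter is the mate of $f$ or lies to the right of that mate.

**Step 1: possible predecessors.** Consider the following property of a deletion.

**(I)** If it deletes an opening bracket $f$, then $\Lambda(f)$ is already empty.

Suppose all deletions so far satisfy (I). We claim:

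**(N)** If $\Lambda(a)$ is nonempty, the current predecessor of $a$ is one of the letters $p_j(a)$.

Let $a$ have level $i$, and let $g_j$ be the mate of $p_j(a)$. From left to right, $\Lambda(a)$ consists of the blocks
$$\Lambda(g_j)\ g_j\ \Gamma(g_j)\ p_j(a)\qquad(j=i+1,\dots,n),$$
followed by the dot $p_{n+1}(a)$. If the predecessor of $a$ were in $\Lambda(g_j)$, then $g_j$ would have been deleted in violation of (I). The predecessor is not in $\{g_j\}\cup\Gamma(g_j)$ either, because the height after such a letter exceeds the height before $a$. This proves (N).

Together with (T), this gives:

**(F)** If the predecessor of an opening bracket $f$ fits $f$ or has the same tag as $f$, then $\Lambda(f)$ is empty.

**Step 2: the checks cannot be bypassed.** We prove, by induction along the reduction, that every deletion satisfies (I) and also:

**(G)** If it deletes an opening bracket $f$ and $\ell(f)$ is present just beforehand, then the deletion is proper, and a good factor $q\,\ell(f)\,f$ has occurred at some moment.

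Consider the deletion of $f$. By induction, (F) is available at all earlier moments.

If the deletion is improper, the predecessor of $f$ has the same tag as $f$. So $\Lambda(f)$ is empty by (F). By (T), that predecessor is not $\ell(f)$, so $\ell(f)$ is already gone. Both assertions hold. Now assume the deletion is proper.

*$R_1$ and $R_2$.* The rule used exhibits a good factor $qzf$. By (F), $\Lambda(f)$ is empty. If $\ell(f)$ is present, it is $z$.

*$R_3$.* Initially $f$ is followed by a dot, and now it is followed by a closing bracket. At the deletion that made these two brackets adjacent, the predecessor of $f$ had to fit $f$. So $\Lambda(f)$ is empty. Suppose $\ell(f)$ is present. Since $\Lambda(f)$ was initially nonempty, some deletion made $\ell(f)$ and $f$ adjacent. As $\ell(f)$ fits $f$, that deletion produced a good factor $q\,\ell(f)\,f$.

*$R_4$.* Put $e_0=f$ and $m=n-\operatorname{level}(f)$. For $0\le i\le m$, let $e_{i+1}$ be the first letter of the next-level item placed between $e_i$ and its mate. Then $e_1,\dots,e_m$ are middle opening brackets with $\ell(e_i)=e_{i-1}$. The bracket $e_m$ is a leaf, and $e_{m+1}$ is a dot.

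Suppose $e_i$ is deleted properly, now or earlier. By (H), $e_{i+1}$ is deleted before it. At that moment the predecessor of $e_{i+1}$ is $e_i$; this follows from (I) if $i<m$, and is obvious if $i=m$. In particular, the deletion of $e_{i+1}$ is not improper. By induction on $i$, for each $0\le i\le m$ there is a moment $t_i$ at which a factor beginning with $e_{i+1}$ is deleted directly after $e_i$, and $t_m<\dots<t_0$. Let $q_iz_ie_i$ be the handle used at $t_i$.

We show by downward induction that $\Lambda(e_i)$ is empty at $t_i$. For the leaf $e_m$ only (c) is available, so $z_m$ fits $e_m$ and (F) applies. Suppose the assertion holds for some $i\ge1$. Then $z_i=e_{i-1}$, which fits $e_i$, so the rule used is of kind (c). Since $e_i$ is middle, $q_i$ fits $e_{i-1}$. By (F), $\Lambda(e_{i-1})$ is empty at $t_i$, and therefore at $t_{i-1}$.

Thus $\Lambda(f)$ is empty at $t_0$. If $\ell(f)$ is present, it equals $z_0$ and fits $f$. The rule used at $t_0$ is then of kind (c), so $q_0\,\ell(f)\,f$ is good.

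This proves (I) and (G). Consequently (N) holds throughout the reduction.

**Step 3: the checks compare the intended positions.** Call a bracket $z$ *stable* if at some moment $z$ is present and $\Gamma(z)$ is empty. Markers, which are never deleted, also count as stable. By (G) and (H):

**(S)** If $f$ is an opening bracket and $\ell(f)$ is stable, then $\ell(f)$ outlives $f$, the deletion of $f$ is proper, $f$ is stable, and a good factor $q\,\ell(f)\,f$ occurs.

We prove the following by induction on $i=0,\dots,n-1$.

> Let $z$ be $\diamond$ or a bracket of the main part, of level $i$. Then $z$ is stable. For $i<j<n$, the bracket $p_j(z)$ is stable and the link $(p_j(z),f_{j+d}(z))$ is consistent.

If $z$ is an opening bracket, $\ell(z)$ has smaller level, so $z$ is stable by (S). If $z$ is a closing bracket, then $z=p_i(r(z))$ with $r(z)$ of smaller level, so $z$ is stable by induction.

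Next, $\ell(z)$ is present as long as $z$ is. This is clear for $\diamond$, and follows from (S) if $z$ is opening. If $z$ is closing, its mate $\ell(z)$ is deleted properly by (S), and hence not before $z$ by (H).

By (S), for each $i<j<n$ there is a moment at which a good factor
$$q_j\ z\ f_{j+d}(z)$$
occurs. Its last letter has a request of parity $j$. So $q_j$ is a closing bracket that does not fit $z$, and its level has the parity of $j$.

The letter $\ell(z)$ is a marker, or is an opening bracket, or fits $z$. Hence $q_j\ne\ell(z)$, and so $q_j\in\Lambda(z)$. By (N),
$$q_j=p_{h_j}(z)\qquad\text{with}\quad i<h_j\le n,\quad h_j\equiv j\pmod 2 .$$

For $j+1<n$, the letter $f_{j+1+d}(z)$ lies between $z$ and $f_{j+d}(z)$. So the factor for $j+1$ occurs before the factor for $j$. During a reduction the predecessor of $z$ only moves left, so $h_j\le h_{j+1}$. By parity,
$$i+1\le h_{i+1}<h_{i+2}<\dots<h_{n-1}\le n-1 .$$
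Therefore $h_j=j$ for every $j$. Goodness of the factor now says that the link $(p_j(z),f_{j+d}(z))$ is consistent. Moreover, $p_j(z)$ is at some moment adjacent to $z=r(p_j(z))$, so it is stable. This completes the induction.

Finally, for every opening bracket $f$ of the main part, $\ell(f)$ has level less than $n$ and is stable. By (S), all deletions of brackets in the main part are proper. Proper deletions in a well-bracketed word remove mates. So mates have equal labels, and links of the first kind are consistent as well. ∎

### 5.4 Counting

The final argument is in the style of the interchange lemma of Ogden, Ross and Winklmann [5].

Suppose the flat or circular language has a grammar in Chomsky normal form with $K$ variables. Let $n$ be large and even. Consider the colour sequences satisfying
$$c_1=c_2=c_3=c_n=1,\qquad c_j=c_{j+1}\quad(j=4,6,\dots,n-2).$$
There are $100^{(n-4)/2}=10^{n-4}$ of them. By Lemma 7, all the corresponding words $X(c)$ belong to the language.

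Two letters bounding a gap of $X_j$ are at distance $2\cdot3^{n-j}$ in $X(c)$. So the main part has length $D=2\cdot3^n-1$, and $|X(c)|=2D+5$. The ends of a link of level $j\ge4$ are at distance at most $4\cdot3^{n-j}<D/4$.

In a parse tree of each $X(c)$, choose a node whose yield contains between $D/4$ and $D/2$ letters of the main part. Such a node is found by repeatedly descending to the child with more of these letters. Record its variable and the two endpoints of its yield. There are at most $K(2D+6)^2=O(9^n)$ records. So, for large $n$, two distinct sequences $c,c'$ have the same record.

Replace the chosen subtree for $X(c)$ by the one for $X(c')$. This gives a generated word $w$, coloured by $c'$ inside an interval and by $c$ outside it. By Lemma 8, all links of $w$ are consistent.

One boundary of the interval, which we call the *cut*, lies in the main part and has at least $D/4$ consecutive main-part letters of the interval on one side and at least $D/4$ consecutive main-part letters outside the interval on the other. Indeed, take the left boundary if at least $D/4$ main-part letters precede it, and the right boundary otherwise. It follows that if a link of level $j\ge4$ straddles the cut, then $c_j=c'_j$.

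Fix an even $j$ with $4\le j\le n-2$. The cut lies between two consecutive letters $z,b$ of $X_{j+1}$. Neither is a marker, because the cut is far from both ends of the main part. In every case, a link of level $j$ or $j+1$ straddles the cut:

| Case | Link |
|---|---|
| $z,b$ are mates | $(z,b)$ |
| $\operatorname{level}(b)\le j$ | $(p_{j+1}(b),\,f_{j+1+d}(b))$ |
| $\operatorname{level}(z)<j$ | $(p_j(z),\,f_{j+d}(z))$ |
| $z$ is opening, of level $j$ | $z$ and its mate |
| $z$ is closing, of level $j$ | $(z,\,f_{j+d}(r(z)))$ |

Hence $c_j=c'_j$ or $c_{j+1}=c'_{j+1}$. Since the colours come in equal pairs, both equalities hold. This is true for every such $j$, so $c=c'$, a contradiction. Theorem 4 is proved. ∎
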